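\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Recovering a $2$-graph from its operator algebra]{Recovering a $2$-graph from its operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We resolve a conjecture of Power, repeated by Power and Solel, which predicts that a single-vertex $2$-graph is determined by its non-self-adjoint operator algebra. We show that the conjecture fails for every pair of edge numbers $m,n\geq 2$ other than $m=n=2$. It also fails for algebras with the smallest possible character space, where arbitrarily many $2$-graphs can share one algebra. On the other hand, we prove that it holds for almost all $2$-graphs as $mn$ tends to infinity.
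\end{abstract}

\maketitle

\section{Introduction}

Non-self-adjoint operator algebras often retain the combinatorial data from which they are built. A basic instance is the theorem of Katsoulis and Kribs \cite{KK04} and of Solel \cite{Sol04} that a directed graph can be recovered from its tensor algebra. Kribs and Power \cite{KP06} introduced the corresponding algebras for the higher-rank graphs of Kumjian and Pask \cite{KP00}, and Power \cite{Pow07} began their classification. The problem is already substantial in rank two with one vertex, where the graph is described by a single permutation.

\begin{dfn}
Let $X$ and $Y$ be finite sets with $|X|=m\geq 2$ and $|Y|=n\geq 2$, and let $\theta$ be a permutation of $X\times Y$. The \emph{single-vertex $2$-graph} $\bbF_\theta^+$ is the monoid with generators $e_x$ for $x\in X$ and $f_y$ for $y\in Y$, subject to
\[
e_xf_y=f_{y'}e_{x'}\quad\text{whenever}\quad \theta(x,y)=(x',y').
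\]
We write $\A_\theta$ for the unital norm-closed algebra generated by its left regular representation, and $u_\theta$ for the permutation matrix of $\theta$ on $\bbC^X\otimes\bbC^Y$.

Two permutations $\theta$ and $\tau$ of $X\times Y$ are \emph{product unitarily equivalent} if there are unitaries $U$ on $\bbC^X$ and $V$ on $\bbC^Y$ such that
\[
u_\tau=(U\otimes V)\,u_\theta\,(U\otimes V)^*.
\]
They are \emph{product conjugate} if $U$ and $V$ can be taken to be permutation matrices.
\end{dfn}

Up to interchanging the two families of generators, product conjugacy is isomorphism of $2$-graphs. Power and Solel \cite{PS11}, extending \cite{Pow07}, proved that product unitary equivalence is isometric isomorphism of their algebras, up to the same interchange. The algebra therefore determines the graph exactly when the two relations agree.

This was verified for $m=n=2$, and for $(m,n)=(2,3)$ when the character space of the algebra is minimal \cite{Pow07,PS11}. In the closing remarks of \cite{Pow07}, Power suggested that the two relations agree in general. He pointed out that this would give a combinatorial classification of the algebras with minimal character space. Power and Solel state the same expectation in \cite[Section~6.2]{PS11}. We refer to it as Power's conjecture. Our first main result shows that $m=n=2$ is the only size for which it holds.

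\begin{theoremintro}\label{thm:all-sizes}
Let $m,n\geq 2$ with $(m,n)\neq(2,2)$. Then there are product unitarily equivalent permutations $\theta,\tau$ of $X\times Y$ such that $\bbF_\theta^+\not\cong\bbF_\tau^+$. Moreover, if $m\geq 2r$ and $n\geq 3r+2$, then one product unitary equivalence class gives rise to at least $2^r$ pairwise non-isomorphic $2$-graphs.
\end{theoremintro}

The examples behind Theorem~\ref{thm:all-sizes} are elementary. The simplest is a form of the familiar fact that a change of basis on each qubit exchanges the control and the target of a controlled-NOT gate (see \cite[Section~4.3]{NC00}). They all have fixed points, which enlarge the character space, so they leave open the case that motivated the conjecture. The character space is minimal whenever $\theta$ is a single cycle. Our second main result shows that the conjecture fails there too.

\begin{theoremintro}\label{thm:minimal}
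For every $m\geq2$ and $r\geq 1$ there are an integer $n$ and $2^r$ permutations of $X\times Y$, each a single cycle of length $mn$, which are pairwise product unitarily equivalent and whose $2$-graphs are pairwise non-isomorphic. For $m=2$ and $r=1$ one may take $n=7$.
\end{theoremintro}

The construction uses the actions of a general linear group on points and on hyperplanes, which have the same permutation character. This is a classical source of arithmetically equivalent number fields \cite{Per77} and of isospectral manifolds \cite{Sun85}.

In view of these examples, the remaining question is whether Power's prediction describes the typical $2$-graph. Say that $\theta$ is \emph{rigid} if every permutation that is product unitarily equivalent to $\theta$ is product conjugate to $\theta$. Our third main result answers the question in the affirmative, with no restriction on the relative sizes of $m$ and $n$.

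\begin{theoremintro}\label{thm:generic}
The proportion of permutations of $X\times Y$ that are not rigid is $O(1/\log\log mn)$ as $mn\to\infty$, uniformly in $m,n\geq 2$. If $\theta$ is rigid and $\tau$ is any permutation of $X\times Y$, then $\A_\theta$ and $\A_\tau$ are isometrically isomorphic if and only if $\bbF_\theta^+\cong\bbF_\tau^+$.
\end{theoremintro}

In Theorem~\ref{thm:generic} only $\theta$ is assumed to be typical, so the proof has to recover the two coordinate bases from $u_\theta$ alone. We isolate one cycle of prime length by taking a power of $\theta$, a device familiar from the study of random permutation groups \cite{Dix69}. A partial trace turns this cycle into a coordinate subspace, and the translates of that subspace under $\theta$ then single out basis vectors. We do not obtain a characterization of all rigid permutations.

Section~\ref{sec:prelim} fixes notation and states the classification theorem of Power and Solel. Theorems~\ref{thm:all-sizes} and~\ref{thm:minimal} are proved in Sections~\ref{sec:sizes} and~\ref{sec:minimal}. In Section~\ref{sec:criterion} we give a combinatorial criterion for rigidity, and in Section~\ref{sec:generic} we show that almost every permutation satisfies it.

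\section{Preliminaries}\label{sec:prelim}

We write $\delta_x$ for the standard basis vectors, and $\delta_z=\delta_x\otimes\delta_y$ for $z=(x,y)$. Thus $u_\theta\delta_z=\delta_{\theta(z)}$. For a subset $S$ of an index set, $1_S$ denotes the diagonal projection onto $\bbC^S$, and $\chi_S=\sum_{z\in S}\delta_z$. A \emph{row} is a set $\{x\}\times Y$, a \emph{column} is a set $X\times\{y\}$, and a \emph{rectangle} is a set $X_0\times Y_0$ with $X_0\subseteq X$ and $Y_0\subseteq Y$. Fixed points count as cycles of length one.

Every element of $\bbF_\theta^+$ has a unique expression $e_{x_1}\cdots e_{x_a}f_{y_1}\cdots f_{y_b}$. More generally, it has a unique expression for each prescribed arrangement of $a$ letters $e$ and $b$ letters $f$ \cite[Section~6]{KP00}. Interchanging the two families of generators replaces $\theta$ by the permutation $\tilde\theta$ of $Y\times X$ given by
\[
\tilde\theta(y',x')=(y,x)\quad\text{whenever}\quad\theta(x,y)=(x',y').
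\]
If $\Sigma\colon\bbC^Y\otimes\bbC^X\to\bbC^X\otimes\bbC^Y$ is the flip, then $u_{\tilde\theta}=\Sigma^*u_\theta^*\Sigma$. In particular, $\theta$ is rigid if and only if $\tilde\theta$ is. When $m=n$ we identify $X$ with $Y$. The following is standard (see \cite{Pow07}).

\begin{lem}\label{lem:iso}
Let $\theta,\tau$ be permutations of $X\times Y$. Then $\bbF_\theta^+\cong\bbF_\tau^+$ if and only if $\tau$ is product conjugate to $\theta$, or $m=n$ and $\tau$ is product conjugate to $\tilde\theta$.
\end{lem}

\begin{proof}
The generators are the non-identity elements that are not products of two non-identity elements. Two generators lie in different families exactly when their product has a second factorization into two generators. Hence an isomorphism is given by a bijection of the generators that preserves or interchanges the two families. Such a bijection respects the relations exactly when it implements one of the stated product conjugacies.
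\end{proof}

The only operator algebraic result that our theorems require is the following.

\begin{thm}[{\cite[Theorem~5.10 and Section~6.2]{PS11}}]\label{thm:PS}
Let $\theta,\tau$ be permutations of $X\times Y$. Then $\A_\theta$ and $\A_\tau$ are isometrically isomorphic if and only if $\tau$ is product unitarily equivalent to $\theta$, or $m=n$ and $\tau$ is product unitarily equivalent to $\tilde\theta$.
\end{thm}

\begin{rmk}
The isomorphism arising from a product unitary equivalence $(U,V)$ is spatial. Identify $\ell^2(\bbF_\theta^+)$ with $\bigoplus_{a,b\geq0}(\bbC^X)^{\otimes a}\otimes(\bbC^Y)^{\otimes b}$. Then $e_x$ acts by tensoring on the left with $\delta_x$. The generator $f_y$ acts by tensoring on the left with $\delta_y$ and moving this factor past the first $a$ factors by means of $u_\theta^*\Sigma$. Since $u_\tau^*\Sigma(V\otimes U)=(U\otimes V)u_\theta^*\Sigma$, the unitary $\bigoplus_{a,b}U^{\otimes a}\otimes V^{\otimes b}$ carries the span of the generators of $\A_\theta$ onto that of $\A_\tau$. Our counterexamples therefore also have unitarily equivalent weakly closed algebras $\cL_\theta$, and unitarily equivalent Toeplitz C*-algebras.
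\end{rmk}

By \cite{KP06}, the characters of $\A_\theta$ correspond to the pairs $(\xi,\eta)$ in the product of the closed unit balls of $\bbC^X$ and $\bbC^Y$ such that $\xi_x\eta_y=\xi_{x'}\eta_{y'}$ whenever $\theta(x,y)=(x',y')$. These equations always hold if $\xi=0$, if $\eta=0$, or if $\xi$ and $\eta$ are both constant. The character space is called \emph{minimal} when there are no other solutions. If $\theta$ is a single cycle, the equations say that $\xi\otimes\eta$ is constant, so the character space is minimal.

\section{Counterexamples of every size}\label{sec:sizes}

In this section we prove Theorem~\ref{thm:all-sizes}. We begin with a computation on a $2\times2$ block.

\begin{lem}\label{lem:block}
Let $\rho$ be the transposition of $(0,0)$ and $(0,1)$, and $\kappa$ the transposition of $(0,0)$ and $(1,0)$, in $\{0,1\}^2$. There is a unitary $H$ on $\bbC^2$ with $u_\kappa=(H\otimes H)u_\rho(H\otimes H)^*$.
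\end{lem}

\begin{proof}
Let $\nu=(\delta_0-\delta_1)/\sqrt2$. Then $u_\rho$ is the reflection in the hyperplane orthogonal to $\delta_0\otimes\nu$, and $u_\kappa$ is the reflection in the hyperplane orthogonal to $\nu\otimes\delta_0$. Take for $H$ the reflection that exchanges the real unit vectors $\delta_0$ and $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-sizes}]
Suppose first that $m\neq n$. Regard $\{0,1\}$ as a subset of both $X$ and $Y$, and extend $\rho$ and $\kappa$ by the identity to permutations $\theta$ and $\tau$ of $X\times Y$. By Lemma~\ref{lem:block}, the unitaries $U=H\oplus I$ and $V=H\oplus I$ implement a product unitary equivalence. The permutation $\theta$ preserves every row and $\tau$ does not, so they are not product conjugate. Lemma~\ref{lem:iso} gives $\bbF_\theta^+\not\cong\bbF_\tau^+$.

Next suppose that $m=n\geq3$, and take $X=Y=\bbZ/n$. Let $\omega=e^{2\pi i/n}$, and let $F$ be the Fourier transform $F\delta_x=n^{-1/2}\sum_s\omega^{xs}\delta_s$. For $g\in GL_2(\bbZ/n)$ and $z\in(\bbZ/n)^2$ we have
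\[
(F\otimes F)\delta_{gz}=\frac1n\sum_{s}\omega^{z\cdot g^{T}s}\delta_s=u_{(g^{T})^{-1}}(F\otimes F)\delta_z.
\]
Thus $g$ and $(g^T)^{-1}$ are product unitarily equivalent. This applies to the mutually transposed involutions
\[
\theta(x,y)=(x,x-y)\quad\text{and}\quad\tau(x,y)=(x+y,-y).
\]
Here $\theta$ preserves every row and $\tilde\theta$ preserves every column. On the other hand, $\tau(0,1)=(1,-1)$ lies in neither the row nor the column of $(0,1)$. Again Lemma~\ref{lem:iso} gives $\bbF_\theta^+\not\cong\bbF_\tau^+$.

Finally, suppose that $m\geq 2r$ and $n\geq3r+2$. Choose disjoint two-element sets $X_1,\dots,X_r\subseteq X$ and $Y_1,\dots,Y_r\subseteq Y$, each identified with $\{0,1\}$. The complement $Y_0$ of $\bigcup_{l=1}^rY_l$ has at least $r+2$ elements, so we may choose a cycle $c_l$ of length $l+2$ in $Y_0$ for each $l$. For $\eta\in\{0,1\}^r$, define $\theta_\eta$ as follows:
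\begin{itemize}
\item on $X_l\times Y_l$ it is $\rho$ if $\eta_l=0$ and $\kappa$ if $\eta_l=1$;
\item on $X_l\times Y_0$ it is $\mathrm{id}\times c_l$;
\item everywhere else it is the identity.
\end{itemize}
Let $U$ and $V$ act as $H$ on $\bbC^{X_l}$ and $\bbC^{Y_l}$ for those $l$ with $\eta_l=1$, and as the identity on the remaining coordinates. A comparison on each block shows that $U\otimes V$ conjugates $u_{\theta_{(0,\dots,0)}}$ to $u_{\theta_\eta}$.

Every cycle of $\theta_\eta$ of length at least three lies in a row, while every such cycle of $\tilde\theta_\eta$ lies in a column. By Lemma~\ref{lem:iso}, an isomorphism between two of these $2$-graphs must therefore come from a product conjugacy between the permutations themselves. But $\eta_l=0$ exactly when some row contains both a cycle of length $l+2$ and a cycle of length two. So $\eta$ is an invariant of product conjugacy.
\end{proof}

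\section{Counterexamples with minimal character space}\label{sec:minimal}

In this section we construct the cyclic permutations of Theorem~\ref{thm:minimal}. Let $d\geq3$, let $K$ be the field with $2^d$ elements, and let $\tr\colon K\to\bbF_2$ be the trace. Fix a generator $\zeta$ of $K^\times$ and a nonzero $v\in K$ with $\tr(v)=0$. Consider the $\bbF_2$-linear bijections of $K$ given by
\begin{align*}
s^{(0)}(y)&=\zeta y, & t^{(0)}(y)&=y+\tr(y)v,\\
s^{(1)}(y)&=\zeta^{-1}y, & t^{(1)}(y)&=y+\tr(vy).
\end{align*}
We regard them as permutations of $K^\times$. Both $s^{(0)}$ and $s^{(1)}$ are cycles of length $2^d-1$. Since $\tr(v)=0$, both $t^{(0)}$ and $t^{(1)}$ have order two. Part (3) of the next lemma is a form of the classical fact that $-1$ is not a multiplier of a Singer difference set.

\begin{lem}\label{lem:singer}
The following hold.
\begin{enumerate}
\item There is a unitary on $\bbC^{K^\times}$ that conjugates the permutation matrices of $s^{(0)}$ and $t^{(0)}$ to those of $s^{(1)}$ and $t^{(1)}$, respectively.
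\item $(s^{(j)}t^{(j)})^2\neq\mathrm{id}$ for $j=0,1$.
\item There is no $c\in K$ such that $\tr(\zeta^i)=\tr(c\zeta^{-i})$ for all $i\in\bbZ$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g\in GL_{\bbF_2}(K)$ let $g^\sharp$ be the inverse of the adjoint of $g$ with respect to the non-degenerate form $\tr(yz)$. Then $g\mapsto g^\sharp$ is a group automorphism, and the fixed spaces of $g$ and $g^\sharp$ have the same dimension. The two resulting permutation representations on $K^\times$ thus have the same character, so they are unitarily equivalent. A direct computation gives
\[
\tr\big(s^{(0)}(y)\,s^{(1)}(z)\big)=\tr(yz)=\tr\big(t^{(0)}(y)\,t^{(1)}(z)\big).
\]
Hence $(s^{(0)})^\sharp=s^{(1)}$ and $(t^{(0)})^\sharp=t^{(1)}$, which proves (1).

For $0\leq a<d$ we have $2^a+1<2^d-1$, so $\zeta^{-1}\neq\zeta^{2^a}$. Thus $\zeta$ and $\zeta^{-1}$ have different minimal polynomials over $\bbF_2$, and the $2d$ elements $\zeta^{\pm2^a}$ are distinct. If $(s^{(j)}t^{(j)})^2=\mathrm{id}$, then $t^{(j)}$ would conjugate multiplication by $\zeta$ to multiplication by $\zeta^{-1}$. This is impossible for a linear map, which proves (2). The identity in (3) reads
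\[
\sum_{a=0}^{d-1}\big(\zeta^{2^a}\big)^i=\sum_{a=0}^{d-1}c^{2^a}\big(\zeta^{-2^a}\big)^i\qquad(i\in\bbZ),
\]
and it contradicts the linear independence of distinct characters of $\bbZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Choose distinct odd primes $d_1,\dots,d_r$. The numbers $n_l=2^{d_l}-1$ are pairwise coprime, and we may arrange that $n=n_1\cdots n_r$ is larger than $m$. For $m=2$ and $r=1$ we take $d_1=3$. Carry out the construction above for each $d_l$, marking the resulting objects with a subscript $l$. Put $X=\bbZ/m$ and $Y=K_1^\times\times\cdots\times K_r^\times$. For $\eta\in\{0,1\}^r$ let
\[
s_\eta=s_1^{(\eta_1)}\times\cdots\times s_r^{(\eta_r)}\quad\text{and}\quad t_\eta=t_1^{(\eta_1)}\times\cdots\times t_r^{(\eta_r)}.
\]
By coprimality, $s_\eta$ is a cycle of length $n$. Define
\[
\theta_\eta(x,y)=(x+1,\,g_{\eta,x}(y)),\qquad\text{where}\qquad
g_{\eta,x}=\begin{cases}t_\eta&\text{if }x=0,\\ s_\eta t_\eta&\text{if }x=1,\\ \mathrm{id}&\text{otherwise.}\end{cases}
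\]
Then $\theta_\eta^m(0,y)=(0,s_\eta(y))$, so $\theta_\eta$ is a cycle of length $mn$. By Lemma~\ref{lem:singer}(1), any two of the $\theta_\eta$ are product unitarily equivalent, with $U=I$ and with $V$ a tensor product of $r$ unitaries.

Suppose that the $2$-graphs of $\theta_\eta$ and $\theta_{\eta'}$ are isomorphic. Since $m\neq n$, Lemma~\ref{lem:iso} provides permutations $\alpha$ of $X$ and $\beta$ of $Y$ such that $(\alpha\times\beta)\theta_\eta=\theta_{\eta'}(\alpha\times\beta)$. The first coordinate of this equation shows that $\alpha(x)=x+x_0$ for some $x_0$. The second then gives
\[
\beta g_{\eta,x}=g_{\eta',x+x_0}\beta\qquad(x\in X).
\]
By Lemma~\ref{lem:singer}(2), the permutation $g_{\eta',x}$ has order two only for $x=0$. Hence $x_0=0$, and so $\beta t_\eta=t_{\eta'}\beta$ and $\beta s_\eta=s_{\eta'}\beta$.

Let $\mathbf 1=(1,\dots,1)$ and $b=\beta(\mathbf 1)$. It follows that
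\[
\{i\in\bbZ/n: s_\eta^i(\mathbf 1)\in\Fix(t_\eta)\}=\{i\in\bbZ/n:s_{\eta'}^i(b)\in\Fix(t_{\eta'})\}.
\]
Under the identification $\bbZ/n=\prod_l\bbZ/n_l$, each side is a product of nonempty sets. So the two sides agree factor by factor. If $\eta\neq\eta'$, we may assume by symmetry that $\eta_l=0$ and $\eta'_l=1$ for some $l$. Equality of the $l$-th factors says that $\tr(\zeta_l^i)=0$ if and only if $\tr(v_lb_l\zeta_l^{-i})=0$. As the trace takes only two values, this contradicts Lemma~\ref{lem:singer}(3). Therefore $\eta=\eta'$.
\end{proof}

\section{A criterion for rigidity}\label{sec:criterion}

In this section we give conditions on $\theta$ alone that force every product unitary equivalence out of $\theta$ to preserve the coordinate axes. Let
\[
\Tr_X(T)=\sum_{x\in X}J_x^*TJ_x,\qquad J_x\xi=\delta_x\otimes\xi,
\]
be the partial trace from operators on $\bbC^X\otimes\bbC^Y$ to operators on $\bbC^Y$. For unitaries $U$ and $V$ it satisfies
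\begin{equation}\label{eq:partial}
\Tr_X\big((U\otimes V)T(U\otimes V)^*\big)=V\Tr_X(T)V^*.
\end{equation}

\begin{dfn}
A cycle $C$ of $\theta$ is \emph{distinguished} if
\begin{enumerate}
\item its length is a prime that divides the length of no other cycle of $\theta$;
\item its points lie in distinct columns, and do not all lie in one row.
\end{enumerate}
For any cycle $C$ we write $Y_C$ for its projection to $Y$, and we put $E_C=X\times Y_C$. The \emph{$C$-itinerary} of $z\in X\times Y$ is the set $\{j\in\bbZ:\theta^j(z)\in E_C\}$.
\end{dfn}

\begin{lem}\label{lem:seed}
Suppose that $u_\tau=Wu_\theta W^*$, where $W=U\otimes V$ with $U$ and $V$ unitary. If $C$ is a distinguished cycle of $\theta$, then $W1_{E_C}W^*$ is a diagonal projection.
\end{lem}

\begin{proof}
The traces of the powers of a permutation matrix determine its cycle type, so $\theta$ and $\tau$ have the same cycle type. Let $p=|C|$, let $C'$ be the unique cycle of $\tau$ of length $p$, and let $\ell$ be the least common multiple of the other cycle lengths. Then $p\nmid\ell$. Hence $\theta^\ell$ is a $p$-cycle on $C$ and fixes all other points, and therefore
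\[
Q:=I-\frac1p\sum_{j=0}^{p-1}u_\theta^{j\ell}=1_C-\frac1p\chi_C\chi_C^*.
\]
The same formula for $\tau$ shows that $Q':=WQW^*$ equals $1_{C'}-\frac1p\chi_{C'}\chi_{C'}^*$.

For $x\in X$ put $C_x=\{y:(x,y)\in C\}$. Then
\[
\Tr_X(Q)=\sum_{x\in X}\Big(1_{C_x}-\frac1p\chi_{C_x}\chi_{C_x}^*\Big).
\]
As the points of $C$ lie in distinct columns, the sets $C_x$ are disjoint, and their union $Y_C$ has $p$ elements. As $C$ does not lie in one row, $|C_x|<p$ for every $x$. So the summand indexed by $x$ is invertible on $\bbC^{C_x}$, and the range of $\Tr_X(Q)$ is exactly $\bbC^{Y_C}$.

The range of $\Tr_X(Q')$ is contained in $\bbC^{Y_{C'}}$, whose dimension is at most $p$. By \eqref{eq:partial}, this range is $V\bbC^{Y_C}$, whose dimension is $p$. Hence $V\bbC^{Y_C}=\bbC^{Y_{C'}}$, and $W1_{E_C}W^*=1_{E_{C'}}$.
\end{proof}

\begin{prp}\label{prp:criterion}
Suppose that $\theta$ has a distinguished cycle $C$, and that there is a point $z\in X\times Y$ such that
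\begin{enumerate}
\item no other point has the same $C$-itinerary as $z$;
\item the only $\theta$-invariant rectangle containing $z$ is $X\times Y$.
\end{enumerate}
Then $\theta$ is rigid.
\end{prp}

\begin{proof}
Let $u_\tau=Wu_\theta W^*$ with $W=U\otimes V$ as before. Consider the subsets $S\subseteq X\times Y$ for which $W1_SW^*$ is diagonal. They form a Boolean algebra, which is invariant under $\theta^{\pm1}$ because $u_\tau$ normalizes the diagonal matrices. By Lemma~\ref{lem:seed} it contains $E_C$. By (1), the singleton $\{z\}$ is an intersection of sets $\theta^{-j}(E_C)$ and complements of such sets. Hence $W\delta_z$ is a scalar multiple of a standard basis vector.

Let $R$ be the set of all $w\in X\times Y$ such that $W\delta_w$ is a multiple of a standard basis vector. Since $Wu_\theta=u_\tau W$, the set $R$ is $\theta$-invariant. The vector $U\delta_x\otimes V\delta_y$ is a multiple of a standard basis vector if and only if both of its factors are, so $R$ is a rectangle. It contains $z$, and (2) gives $R=X\times Y$.

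Thus there are permutations $\alpha$ of $X$ and $\beta$ of $Y$ with $U\delta_x\in\bbC\delta_{\alpha(x)}$ and $V\delta_y\in\bbC\delta_{\beta(y)}$. Applying $Wu_\theta=u_\tau W$ to the basis vectors, we obtain $(\alpha\times\beta)\theta=\tau(\alpha\times\beta)$.
\end{proof}

\section{Almost all $2$-graphs are rigid}\label{sec:generic}

We now verify the hypotheses of Proposition~\ref{prp:criterion} for a uniformly random permutation $\theta$ of $X\times Y$. Put $N=mn$. Replacing $\theta$ by $\tilde\theta$ if necessary, we assume throughout this section that $2\leq m\leq n$, so that $m\leq\sqrt N\leq n$. We also assume that $N$ is large. All implied constants are absolute.

We use two standard facts about a uniformly random permutation of $N$ points (see \cite[Chapter~1]{ABT03}). The expected number of cycles of length $a\leq N$ is $1/a$. The expected number of ordered pairs of distinct cycles of lengths $a$ and $b$ is $1/(ab)$ if $a+b\leq N$, and is zero otherwise.

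\begin{lem}\label{lem:type}
With probability $1-O(1/\log\log N)$, both of the following hold.
\begin{enumerate}
\item $\theta$ has a cycle of prime length $p\in[(\log N)^3,N^{1/10}]$, and $p$ divides the length of no other cycle.
\item $\theta$ has a unique longest cycle, and its length is at least $N/(\log N)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes in $[(\log N)^3,N^{1/10}]$, and let $Z$ be the number of cycles with length in $\mathcal P$. By Mertens' theorem,
\[
\lambda:=\mathbb E Z=\sum_{p\in\mathcal P}\frac1p=\log\log N-\log\log\log N+O(1).
\]
We have $\mathbb E[Z(Z-1)]=\lambda^2$, so $Z$ has variance $\lambda$. Chebyshev's inequality gives $\mathbb P(Z=0)\leq1/\lambda$. The expected number of ordered pairs of distinct cycles, the first of length $p\in\mathcal P$ and the second of length divisible by $p$, is at most
\[
\sum_{p\in\mathcal P}\sum_{j=1}^N\frac1{jp^2}=O\big((\log N)^{-2}\big).
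\]
This proves (1).

The expected number of cycles is at most $1+\log N$. So, with probability $1-O(1/\log N)$, there are at most $(\log N)^2$ cycles, and then one of them has length at least $N/(\log N)^2$. The probability that two distinct cycles have the same length $a\geq N/(\log N)^2$ is at most $\sum_{a\geq N/(\log N)^2}a^{-2}=O((\log N)^2/N)$. This proves (2).
\end{proof}

\begin{lem}\label{lem:rectangle}
With probability $1-O(N^{-1/2})$, the only $\theta$-invariant rectangle with at least $N/(\log N)^2$ points is $X\times Y$.
\end{lem}

\begin{proof}
A given set of size $s$ is invariant with probability $\binom Ns^{-1}$. The expected number of invariant rectangles $X_0\times Y_0$ with $|X_0|=a\geq1$ and $|Y_0|=b\geq1$ is therefore
\[
T_{a,b}=\binom ma\binom nb\Big/\binom{mn}{ab}.
\]
We only need to consider $(a,b)\neq(m,n)$ with $ab\geq N/(\log N)^2$. For such pairs, $b\geq\sqrt N/(\log N)^2$.

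Suppose that $a<m$. Choosing $b$ columns and $a$ points in each of them shows that $\binom{mn}{ab}\geq\binom nb\binom ma^b$. Hence $T_{a,b}\leq\binom ma^{1-b}\leq2^{1-b}$. These terms contribute at most $N\cdot2^{1-\sqrt N/(\log N)^2}$ in total.

Suppose that $a=m$, so that $b<n$. Choosing $b$ points in every row shows that $\binom{mn}{mb}\geq\binom nb^m$. Hence $T_{m,b}\leq\binom nb^{-1}$. These terms contribute at most $\sum_{b=1}^{n-1}\binom nb^{-1}=O(1/n)$.
\end{proof}

\begin{lem}\label{lem:necklace}
Let $1\leq j<L$. A uniformly random $j$-element subset of $\bbZ/L$ is invariant under some non-trivial translation with probability at most $L^{-1/2}\log_2L$.
\end{lem}

\begin{proof}
Such a subset is invariant under the subgroup of order $q$ for some prime $q$ dividing both $L$ and $j$. There are $\binom{L/q}{j/q}$ subsets with this property. Since $\binom{L/q}{j/q}^q\leq\binom Lj$, their proportion is at most $\binom Lj^{1/q-1}\leq L^{-1/2}$. Finally, $L$ has at most $\log_2L$ prime divisors.
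\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Condition on a cycle type with the two properties in Lemma~\ref{lem:type}, and fix a permutation $\theta_0$ of this type on a set $\Omega$ of size $N$. The conditional distribution of $\theta$ is that of $\pi\theta_0\pi^{-1}$, where $\pi\colon\Omega\to X\times Y$ is a uniformly random bijection. Let $\Omega_1$ be a cycle of $\theta_0$ of prime length $p$ as in Lemma~\ref{lem:type}(1). Let $\Omega_0$ be the longest cycle, and let $L$ be its length. These two cycles are distinct, since $p\leq N^{1/10}<L$.

We first consider $C=\pi(\Omega_1)$, which is a uniformly random $p$-element subset of $X\times Y$. The probability that two of its points lie in the same column is at most
\[
\binom p2\frac{m-1}{N-1}\leq\frac{p^2}{n}\leq N^{-3/10}.
\]
The probability that all of its points lie in one row is at most $m^{1-p}\leq2^{1-p}$. So $C$ is a distinguished cycle of $\theta$ with probability $1-O(N^{-3/10})$.

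Now condition further on a restriction $\pi|_{\Omega_1}$ for which $C$ is distinguished. This determines $E_C$. The set $S=\pi^{-1}(E_C\setminus C)$ is then a uniformly random subset of $\Omega\setminus\Omega_1$ of size $(m-1)p$, and
\[
(\log N)^3\leq|S|\leq N^{3/5}<L.
\]
In particular $S$ does not contain $\Omega_0$, and
\[
\mathbb P(S\cap\Omega_0=\emptyset)\leq\Big(1-\frac LN\Big)^{|S|}\leq\exp\Big(-\frac{L|S|}N\Big)\leq\frac1N.
\]
Given its cardinality, $S\cap\Omega_0$ is uniformly distributed among the subsets of $\Omega_0$ of that cardinality. By Lemma~\ref{lem:necklace}, with probability $1-O(N^{-1/3})$ it is not invariant under any non-trivial rotation of the cycle $\Omega_0$.

On this event, choose any $z\in\pi(\Omega_0)$. The $C$-itinerary of $z$ has least period $L$, so it differs from that of every other point on the same cycle. Every other cycle is shorter, so the itineraries of its points have smaller periods. Thus condition (1) of Proposition~\ref{prp:criterion} holds.

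Any $\theta$-invariant rectangle containing $z$ contains $\pi(\Omega_0)$, and so has at least $N/(\log N)^2$ points. Condition (2) therefore holds whenever the conclusion of Lemma~\ref{lem:rectangle} does. Removing the conditioning and adding the probabilities of the exceptional events, we find that $\theta$ is rigid with probability $1-O(1/\log\log N)$.

For the last assertion, let $\theta$ be rigid, and recall that $\tilde\theta$ is then rigid as well. Product unitary equivalence to either of them is thus the same as product conjugacy to it. The conclusion follows on comparing Theorem~\ref{thm:PS} with Lemma~\ref{lem:iso}.
\end{proof}

\end{document}
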